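\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Lip}[1]{\mathit{Lip}_{#1}}
\newcommand{\BV}[1]{\mathit{BV}_{#1}}
\newcommand{\BTP}[1]{\mathit{BTP}_{#1}}
\newcommand{\OTP}[1]{\mathit{OTP}_{#1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\U}{\mathcal{U}}

\title{Degree of sequentiality of weighted automata\\ over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A weighted automaton with set semantics computes a relation between words and weights. Its degree of sequentiality is the least number of sequential automata whose union computes the same relation. Daviaud, Jecker, Reynier and Villevalois characterized this number over infinitary finitely generated groups, when final states may emit any finite number of outputs.

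We characterize it over every group and for every bound on the number of final outputs. This includes the usual convention of a single output, which they left open. The characterizations are a Lipschitz property, a bounded variation property and a twinning property stated in terms of finite orbits. The construction of the sequential automata is effective over every recursively presented group.

We also determine the finitely generated groups over which the degree is computable. They include all linear groups and all infinitary groups with decidable word problem. Last, we extend the characterization to finitely aligned submonoids of groups, and show that it fails for general monoids.
\end{abstract}

\section{Introduction}

\paragraph{Weighted automata.}
In the set semantics of weighted automata~\cite{FGR}, weights belong to a monoid and a word is mapped to the set of weights of its accepting runs. Word transducers are the case of a free monoid, and sum automata that of $(\mathbb Z,+)$. An automaton is \emph{sequential} if it is deterministic on its input. It can then be evaluated in one pass while storing a single weight.

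\paragraph{Sequential transducers.}
Choffrut~\cite{Cho} described the functional transducers that have a sequential equivalent in two ways: by the bounded variation of the function, and by a twinning property of the loops of the transducer (see also~\cite{BC}). Filiot, Gentilini and Raskin~\cite{FGR} carried the twinning criterion over to \emph{infinitary} groups. These are the groups in which $xyz\neq y$ implies that $\{x^nyz^n\mid n\in\mathbb N\}$ is infinite.

\paragraph{Multi-sequential weighted automata.}
Finite unions of sequential transducers were studied by Choffrut and Sch\"utzenberger~\cite{CS} and by Jecker and Filiot~\cite{JF}. Building on~\cite{DRT}, Daviaud, Jecker, Reynier and Villevalois determined how many members such a union needs.

\begin{theorem}[\cite{DJRV}]\label{thm:old}
For a weighted automaton $W$ over an infinitary finitely generated group and $k\ge1$, the following are equivalent: $\sem W$ has the Lipschitz property of order $k$; $W$ has the branching twinning property $\BTP k$; $W$ is equivalent to a union of $k$ sequential automata. Moreover, the union can be computed.
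\end{theorem}

It is indicated in~\cite{DJRV} that finite generation can be dispensed with. Three other restrictions remain.
\begin{itemize}
\item In an infinitary group, $x^n=y^n$ with $n\geq1$ forces $x=y$. This excludes every group with torsion, such as $\mathrm{SL}_2(\mathbb Z)$, and torsion-free groups such as the braid group on three strands.
\item The sequential automata of Theorem~\ref{thm:old} may emit several outputs at a final state. The standard definition allows only one, and this changes the degree. That case is left open in~\cite[Section~2]{DJRV}.
\item $\BTP k$ is decided only for commutative groups and for transducers.
\end{itemize}
Among later works, the pattern logic of Filiot, Mazzocchi and Raskin~\cite{FMR} gives uniform decision procedures for transducers and sum automata. Gerdjikov~\cite{Ger} gives a Myhill--Nerode theorem over a class of monoids containing all groups, for a single sequential function. We know of no earlier characterization of unions of $k\ge2$ sequential automata over general groups.

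\paragraph{Contributions.}
We lift the three restrictions. For $m\in\{1,2,\dots,\infty\}$, call a relation \emph{$(k,m)$-sequential} if it is computed by a union of $k$ sequential automata with at most $m$ final weights per state. The convention of~\cite{DJRV} is $m=\infty$, and the standard one is $m=1$.

\begin{theorem}\label{thm:main}
Let $W$ be a trim weighted automaton over an arbitrary group $G$, let $k\ge1$ and $m\in\{1,2,\dots,\infty\}$. The following are equivalent:
\begin{enumerate}[i)]
\item $\sem W$ has the Lipschitz property $\Lip{k,m}$;
\item $\sem W$ has the bounded variation property $\BV{k,m}$;
\item $W$ has the orbit twinning property $\OTP{k,m}$;
\item $\sem W$ is $(k,m)$-sequential.
\end{enumerate}
If $G$ is recursively presented and these conditions hold, the automata of iv) can be computed from $W$, $k$ and $m$.
\end{theorem}

For finitely generated $G$, property $\Lip{k,\infty}$ is exactly that of~\cite{DJRV}. It says that there is a constant $L$ such that, among any $k+1$ pairs of the relation, two pairs $(w,x)$ and $(w',x')$ satisfy $d(x,x')\le L(\dist(w,w')+1)$, where $d$ is the word metric. Property $\Lip{k,1}$ is obtained by deleting the ``$+1$''. In ii) the linear bound is replaced by an arbitrary function of $\dist(w,w')$.

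The twinning property has to change. We show that $\BTP k$ characterizes the degree over a group only if that group is infinitary. Our property asks that the loops move a delay within a finite set, where $\BTP k$ asks that each loop fix it.

From~\cite{DJRV} we take the outline of the construction: follow the subset construction with delays~\cite{Cho,BC} until the current state can be split, then use induction on $k$. There, the split is read off a single loop that changes a delay. Iterating such a loop need not move the delay far when the group is not infinitary. We obtain the split from a compactness argument on the relation itself, which uses no loops and no property of the group.

For finitely generated $G$, we then prove that computing the degree is Turing equivalent to one problem about $G$: given two morphisms $\mu,\nu\colon B^*\to G$, is $\{\mu(v)^{-1}\nu(v)\mid v\in B^*\}$ finite? This problem is decidable for linear groups and for infinitary groups with decidable word problem. It is undecidable for some finitely presented group with decidable word problem.

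\paragraph{Organization of the paper.}
Section~\ref{sec:def} fixes notation. Section~\ref{sec:prop} defines the three properties and proves them equivalent, and Section~\ref{sec:constr} builds the sequential automata. Section~\ref{sec:monoid} treats transducers and other monoids, and Section~\ref{sec:dec} treats decidability. The longer proofs are given in full in the Appendix.

\section{Definitions and examples}\label{sec:def}

\paragraph{Prerequisites and notation.}
Let $A$ be a finite alphabet. For words $w,w'$ with longest common prefix $u$, put $\dist(w,w')=|w|+|w'|-2|u|$. Adding the same prefix to both words does not change this distance.

Let $G$ be a group with identity $1$. The \emph{delay} from $g$ to $h$ is $g^{-1}h$. We call a subset of $G$ \emph{symmetric} if it contains $1$ and is closed under inverses. For such a set $\Gamma$, we write $\Gamma^n$ for the set of products of $n$ of its elements, with $\Gamma^0=\{1\}$.

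We fix $m\in\{1,2,\dots,\infty\}$. Let $\kappa(n)$ be the least number of sets of size at most $m$ needed to cover $n$ elements. Thus $\kappa(n)=\lceil n/m\rceil$ if $m$ is finite, and $\kappa(n)=\min(n,1)$ if $m=\infty$. The function $\kappa$ is nondecreasing and subadditive.

\paragraph{Weighted automata.}
A \emph{weighted automaton} over a monoid $M$ is a tuple $W=(Q,I,F,T)$ of finite sets, where $I,F\subseteq Q\times M$ give the initial and final weights, and $T\subseteq Q\times A\times M\times Q$. We write $p\xrightarrow{u|h}q$ for a run on $u$ whose transition weights have product $h$. The relation $\sem W$ consists of the pairs $(u,ghf)$ such that $(p,g)\in I$, $p\xrightarrow{u|h}q$ and $(q,f)\in F$ for some $p,q$.

The automaton $W$ under study is always \emph{trim}, meaning that each state lies on an accepting run, and we assume $Q\ne\emptyset$. Except in Section~\ref{sec:monoid}, the monoid is the group $G$. We write $\Gamma_W$ for the least symmetric set containing all weights of $W$.

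\begin{definition}
An automaton is \emph{sequential} if $|I|=1$ and it has at most one transition for each source state and letter. A relation is \emph{$(k,m)$-sequential} if it is the union of the relations of $k$ sequential automata, each having at most $m$ final weights per state. Its \emph{degree} $\deg_m$ is the least such $k$, or $\infty$ if there is none.
\end{definition}
Members of the union may compute the empty relation, so ``$k$'' and ``at most $k$'' are interchangeable.

\begin{example}\label{ex:conv}
Over $(\mathbb Z,+)$, let $R=\{(a^nb,0),(a^nb,1),(a^nc,n)\mid n\in\mathbb N\}$. Every word has at most two images, yet $\deg_\infty(R)=2$ and $\deg_1(R)=3$. The lower bounds are checked in Section~\ref{sec:lip}.
\end{example}

\paragraph{Configurations.}
A \emph{configuration} is an element of $Q\times G$. For a finite set $S$ of configurations, $u\in A^*$ and $g\in G$, put
\begin{align*}
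S\cdot u&=\{(q,xh)\mid (p,x)\in S,\ p\xrightarrow{u|h}q\}, & gS&=\{(q,gx)\mid(q,x)\in S\},\\
\out(S)&=\{xf\mid(q,x)\in S,\ (q,f)\in F\}, & R_S&=\{(u,x)\mid x\in\out(S\cdot u)\}.
\end{align*}
We call $gS$ a \emph{translate} of $S$. We have $(gS)\cdot u=g(S\cdot u)$, $R_{S\cup S'}=R_S\cup R_{S'}$ and $\sem W=R_I$. For a single configuration $c$ we write $R_c$. Since $W$ is trim, $R_c$ is never empty.

\section{Lipschitz and orbit twinning properties}\label{sec:prop}

\subsection{Lipschitz and bounded variation properties}\label{sec:lip}

A \emph{modulus} is a sequence $\Phi=(\Phi_n)_{n\ge0}$ of finite symmetric subsets of $G$. Two pairs $(w,x)$ and $(w',x')$ are \emph{$\Phi$-close} if $x^{-1}x'\in\Phi_{\dist(w,w')}$, and \emph{$\Phi$-far} otherwise. A finite symmetric set $\Gamma$ defines the \emph{Lipschitz modulus} $\Phi_n=\Gamma^{n+1}$. For this modulus we say $\Gamma$-close, $\Gamma$-far, and so on.

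A \emph{block} of a relation $R\subseteq A^*\times G$ is a nonempty finite set of pairs of $R$ that have the same input word. A family $B_1,\dots,B_r$ of blocks is \emph{$\Phi$-scattered} if any two pairs taken from different blocks are $\Phi$-far. Its \emph{cost} is $\sum_i\kappa(|B_i|)$.

\begin{definition}
The relation $R$ satisfies $\BV{k,m}$ if there is a modulus $\Phi$ such that all $\Phi$-scattered families of $R$ have cost at most $k$. It satisfies $\Lip{k,m}$ if $\Phi$ can be chosen to be a Lipschitz modulus.
\end{definition}

The two extreme values of $m$ give simple statements.

\begin{lemma}\label{lem:extreme}
\begin{enumerate}[a)]
\item For $m=\infty$, all $\Phi$-scattered families have cost at most $k$ if and only if, among any $k+1$ pairs of $R$, two are $\Phi$-close.
\item $R$ satisfies $\Lip{k,1}$ if and only if there is a finite symmetric set $\Gamma$ such that, for all $(w_0,x_0),\dots,(w_k,x_k)\in R$, some $i\ne j$ satisfy $x_i^{-1}x_j\in\Gamma^{\dist(w_i,w_j)}$.
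\end{enumerate}
\end{lemma}
\begin{proof}
a) The cost is the number of blocks, and each block may be shrunk to a single pair.

b) Here the cost is the number of pairs. Suppose $\Gamma$ witnesses $\Lip{k,1}$, and take $k+1$ pairs, which we may assume distinct. Grouped by input word, they form a family of cost $k+1$. Hence two of them, with inputs at some distance $n\ge1$, have their delay in $\Gamma^{n+1}\subseteq(\Gamma^2)^n$.

Conversely, suppose $\Gamma$ has the stated property. Among $k+1$ distinct pairs, the two it provides have different inputs, since $\Gamma^0=\{1\}$. They therefore lie in different blocks, and they are $\Gamma$-close. \qed
\end{proof}

If $G$ is finitely generated, we may take for $\Gamma$ a ball of the word metric. This gives the formulations of the introduction. For a function, $\BV{1,\infty}$ is Choffrut's bounded variation property.

\begin{proposition}\label{prop:easy}
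A $(k,m)$-sequential relation satisfies $\Lip{k,m}$, hence $\BV{k,m}$.
\end{proposition}
\begin{proof}
Let $\Gamma_0$ be a finite symmetric set containing the weights of the $k$ automata. If one automaton produces both $(w,x)$ and $(w',x')$, its two runs coincide on the common prefix of $w$ and $w'$. Hence $x^{-1}x'\in\Gamma_0^{\dist(w,w')+2}$, and the two pairs are $\Gamma_0^2$-close. So each automaton contributes to at most one block of a $\Gamma_0^2$-scattered family, and contributes at most $m$ pairs to it. A block $B$ thus uses at least $\kappa(|B|)$ automata, and the cost is at most $k$. \qed
\end{proof}

In Example~\ref{ex:conv}, the blocks $\{(a^nb,0),(a^nb,1)\}$ and $\{(a^nc,n)\}$ are scattered for any given modulus once $n$ is large. Their cost is $2$ for $m=\infty$ and $3$ for $m=1$.

For a finite set $S$ of configurations, let $\omega(S)$ be the least $k\geq0$ such that $R_S$ satisfies $\BV{k,m}$, or $\infty$ if there is none. Thus $\omega(S)\ge t$ means that for \emph{every} modulus, $R_S$ has a scattered family of cost at least $t$. We write $\omega(q)$ for $\omega(\{(q,1)\})$. Directly from the definition,
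\[
\omega(gS)=\omega(S),\qquad \omega(S)\ge\kappa(|\out(S)|),\qquad \omega(S)\ge1\ \text{ if }S\ne\emptyset .
\]
The next lemma says that $\omega$ adds up over parts that can be driven apart.

\begin{lemma}\label{lem:add}
Let $S,S_1,\dots,S_r$ be finite sets of configurations. Suppose that for every finite $E\subseteq G$ there are a word $u$ and $g_1,\dots,g_r\in G$ such that $g_iS_i\subseteq S\cdot u$ for all $i$, and $g_i^{-1}g_j\notin E$ for all $i\ne j$. Then $\omega(S)\ge\sum_i\omega(S_i)$.

In particular, $gS'\subseteq S\cdot u$ implies $\omega(S')\le\omega(S)$.
\end{lemma}
\begin{proof}
Fix a modulus $\Phi$ and integers $t_i\le\omega(S_i)$. For each $i$, choose a $\Phi$-scattered family of $R_{S_i}$ of cost at least $t_i$. Let $E$ be the union of the sets $x\,\Phi_{\dist(w,w')}\,x'^{-1}$ over all pairs $(w,x),(w',x')$ occurring in these families. It is finite. Take $u$ and the $g_i$ for this $E$, and replace each pair $(w,x)$ of the $i$-th family by $(uw,g_ix)\in R_S$.

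Distances between inputs are unchanged, and so are delays within one family. For pairs from families $i\ne j$, the relation $(g_ix)^{-1}g_jx'\in\Phi_{\dist(w,w')}$ would give $g_i^{-1}g_j\in E$. So all the new blocks together form a $\Phi$-scattered family of $R_S$, of cost at least $\sum_it_i$. \qed
\end{proof}

\subsection{Orbit twinning property}

A \emph{tuple} is a family $\cc=(c_j)_{j\in J}$ of configurations $c_j=(q_j,g_j)$, where $J$ is finite and nonempty. Repetitions are allowed. If $q_j\xrightarrow{u|h_j}q'_j$ for all $j\in J$, we say that $\cc$ \emph{moves} on $u$ to $(q'_j,g_jh_j)_{j\in J}$. The weights of the common loops form a monoid
\[
\Lambda(\cc)=\{(h_j)_{j\in J}\in G^J\mid \exists v\ \forall j,\ q_j\xrightarrow{v|h_j}q_j\}.
\]
Two indices $i,j$ are \emph{twinned} in $\cc$ if the orbit of their delay under these loops,
\[
D_{ij}=\{h_i^{-1}(g_i^{-1}g_j)h_j\mid h\in\Lambda(\cc)\},
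\]
is finite. This is an equivalence relation, since $D_{ii}=\{1\}$, $D_{ji}=D_{ij}^{-1}$ and $D_{il}\subseteq D_{ij}D_{jl}$. Its classes are the \emph{classes} of $\cc$. The tuple is \emph{stable} if it has only one class. These notions are invariant under translation of $\cc$.

\begin{definition}
A \emph{witness} for a tuple $\cc$, and its \emph{cost}, are defined by induction on $|J|$. There are two kinds.
\begin{description}
\item[Leaf.] A word $w$ and pairwise distinct elements $x_j$ such that $(w,x_j)\in R_{c_j}$ for all $j\in J$. The cost is $\kappa(|J|)$.
\item[Node.] A move from $\cc$ to an unstable tuple $\cc'$, together with a witness for the restriction of $\cc'$ to each of its classes. The cost is the sum of the costs of these witnesses.
\end{description}
The automaton $W$ has the \emph{orbit twinning property} $\OTP{k,m}$ if no tuple of elements of $I$ has a witness of cost greater than $k$.
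\end{definition}

As in~\cite{DJRV}, the forbidden pattern is a tree of runs. The runs read the same input until loops separate them into classes, and each class then continues on its own input.

\subsection{Equivalence of the three properties}

\begin{proposition}\label{prop:pattern}
\begin{enumerate}[a)]
\item If a tuple $\cc$ has a witness of cost $t$, then $\omega(\{c_j\mid j\in J\})\ge t$.
\item Let $N=km+1$ if $m$ is finite, and $N=k+1$ if $m=\infty$. If no tuple of at most $N$ elements of $I$ has a witness of cost greater than $k$, then $\sem W$ satisfies $\Lip{k,m}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:pattern}. For a), we find one loop that preserves all delays inside the classes and makes all delays between classes large, and we apply Lemma~\ref{lem:add}. For b), we show that a tuple produces only finitely many delays as long as it remains stable. Runs with scattered outputs must therefore become unstable before their inputs diverge.

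Part a) gives ii)$\Rightarrow$iii) in Theorem~\ref{thm:main}, and part b) gives iii)$\Rightarrow$i). The implication i)$\Rightarrow$ii) is trivial. Part b) also shows that for $m=1$ and for $m=\infty$ the pattern needs only $k+1$ runs.

\subsection{Why single loops do not suffice}

For a finite alphabet $B$ and morphisms $\mu_1,\mu_2\colon B^*\to G$, put
\[
\Delta(\mu_1,\mu_2)=\{\mu_1(v)^{-1}\mu_2(v)\mid v\in B^*\}.
\]
Let $W_{\mu_1,\mu_2}$ be the automaton with states $o,p_1,p_2$, where $o$ is initial and final with weight $1$, and with transitions
\[
o\xrightarrow{\#|1}p_i,\qquad p_i\xrightarrow{b|\mu_i(b)}p_i,\qquad p_i\xrightarrow{\$_i|1}o\qquad(i\in\{1,2\},\ b\in B).
\]
Here $\#,\$_1,\$_2$ are new letters.

\begin{lemma}\label{lem:gadget}
For every $m$, the degree of $\sem{W_{\mu_1,\mu_2}}$ is $1$ if $\Delta(\mu_1,\mu_2)$ is finite, and $\infty$ otherwise.
\end{lemma}
\begin{proof}
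If the set is finite, a sequential automaton can store the current delay $d$ in its state. On $\#$ it sets $d=1$. On $b\in B$ it outputs $\mu_1(b)$ and replaces $d$ by $\mu_1(b)^{-1}d\mu_2(b)$. It outputs $1$ on $\$_1$ and $d$ on $\$_2$, and returns to its initial state.

If the set is infinite, Lemma~\ref{lem:add} gives $\omega(o)\ge\omega(p_1)+\omega(p_2)\ge2\omega(o)$. Hence $\omega(o)=\infty$, and Proposition~\ref{prop:easy} applies. \qed
\end{proof}

Recall the property $\BTP k$ of~\cite{DJRV}. It considers $k+1$ initial runs, each made of $k$ successive segments with a loop at the end of each segment. It fails if, for any two of the runs, there is an $i$ such that their first $i$ segments and loops carry the same inputs, and their $i$-th loops change the delay accumulated along their first $i$ segments.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[a)]
\item Over every group that is not infinitary, some automaton of degree $1$ violates $\BTP k$ for all $k$.
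\item For every $d\ge1$ there is an automaton of infinite degree, over a finitely generated group, in which any $d$ elements of any monoid $\Lambda(\cc)$ generate a finite monoid.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Take $x,y,z$ such that $xyz\neq y$ and $\{x^nyz^n\mid n\in\mathbb N\}$ is finite. Let $B=\{b\}$, $\mu_1(b)=x^{-1}$ and $\mu_2(b)=yzy^{-1}$. Then $\mu_1(b)\ne\mu_2(b)$, and $\Delta(\mu_1,\mu_2)=\{x^nyz^ny^{-1}\mid n\in\mathbb N\}$ is finite. So the degree is $1$.

Define runs numbered $0,\dots,k$ as follows. For $i\le\min(j+1,k)$, the $i$-th segment of run $j$ reads $\#$ if $i=1$ and $\$_1\#$ otherwise. It ends in $p_1$ if $i\le j$ and in $p_2$ if $i=j+1$, and it is followed by the loop on $b$. Later segments and loops are empty. For $j<j'$, loop number $j+1$ changes the delay between runs $j$ and $j'$ from $1$ to $\mu_2(b)^{-1}\mu_1(b)\neq1$.

b) Golod~\cite{Gol} constructed an infinite group with $d+1$ generators in which every $d$-generated subgroup is finite. Let $\mu_1$ be trivial, and let $\mu_2$ map the letters to these generators. The degree is infinite by Lemma~\ref{lem:gadget}. Any $d$ elements of $G^J$ lie in a product of finitely many finite groups. \qed
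\end{proof}

Thus $\BTP k$ cannot be kept outside infinitary groups. Moreover, twinning cannot be tested on a bounded number of loops at a time, with a bound valid for all groups.

\section{Constructing a $(k,m)$-sequential weighted automaton}\label{sec:constr}

We now prove ii)$\Rightarrow$iv) in Theorem~\ref{thm:main}. Together with Section~\ref{sec:prop}, this completes the equivalences.

\begin{proposition}\label{prop:constr}
If $\omega(I)\le k$, then $\sem W$ is $(k,m)$-sequential. If $G$ is recursively presented, there is a procedure that, given $W$, $k$ and $m$, halts exactly when $\sem W$ is $(k,m)$-sequential and then outputs the $k$ automata.
\end{proposition}

Call a set of configurations \emph{$k$-splittable} if it is a union of $r\ge2$ nonempty sets $Y_1,\dots,Y_r$ with $\sum_i\omega(Y_i)\le k$. The key step is the following.

\begin{lemma}\label{lem:split}
Suppose $\omega(S)\le k$. Up to translation, only finitely many of the sets $S\cdot u$ are not $k$-splittable.
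\end{lemma}
\begin{proof}
We first bound the size of these sets. Let $\Phi$ witness $\BV{k,m}$ for $R_S$. Among the images of a word $w$, take a maximal subset whose mutual delays lie outside $\Phi_0$. It gives a scattered family of singletons, so it has at most $k$ elements. By maximality, $w$ has at most $k|\Phi_0|$ images.

For each state $q$, fix $(w_q,e_q)\in R_{(q,1)}$. Distinct configurations $(q,g)\in S\cdot u$ give distinct images $ge_q$ of the word $uw_q$. Hence $|S\cdot u|\le k|Q||\Phi_0|$ for all $u$.

Suppose now that the sets $S\cdot u_n$, $n\in\mathbb N$, are not $k$-splittable and that no two are translates of each other. Passing to a subsequence, we can write
\[
S\cdot u_n=\{(q_1,g_{1,n}),\dots,(q_\ell,g_{\ell,n})\},
\]
where $\ell\geq1$ and the $q_i$ do not depend on $n$. Passing to a further subsequence, we may assume that each sequence $(g_{i,n}^{-1}g_{j,n})_n$ is either constant or injective.

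Constancy defines an equivalence relation on $\{1,\dots,\ell\}$. Let $K_1,\dots,K_r$ be its classes. We have $r\ge2$, since otherwise the sets $S\cdot u_n$ would be translates of each other. Choose $i_s\in K_s$. The set
\[
S_s=\{(q_j,\,g_{i_s,n}^{-1}g_{j,n})\mid j\in K_s\}
\]
does not depend on $n$, and $S\cdot u_n=\bigcup_s g_{i_s,n}S_s$. For $s\ne t$, the delay $g_{i_s,n}^{-1}g_{i_t,n}$ eventually leaves every finite set. Lemma~\ref{lem:add} gives $\sum_s\omega(S_s)\le k$. So every $S\cdot u_n$ is $k$-splittable, a contradiction. \qed
\end{proof}

The next lemma assembles the automata.

\begin{lemma}\label{lem:glue}
Let $\U$ be a finite collection of finite sets of configurations, with $\kappa(|\out(X)|)\le k$ for all $X\in\U$. Suppose that for all $X\in\U$ and $a\in A$, either $X\cdot a=gY$ with $g\in G$ and $Y\in\U$, or $\deg_m(R_{X\cdot a})\le k$. Then $\deg_m(R_S)\le k$ for every $S\in\U$.
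\end{lemma}
\begin{proof}
Write each $\out(X)$ as a union $O_1(X)\cup\dots\cup O_k(X)$ of sets of size at most $m$. Choose one alternative for each pair $(X,a)$. In the second alternative, also choose $k$ automata $V_1^{X,a},\dots,V_k^{X,a}$ witnessing $\deg_m(R_{X\cdot a})\le k$.

The automaton $V_i$ consists of the states $X\in\U$, with final weights $O_i(X)$, together with disjoint copies of all the $V_i^{X,a}$. Its only initial pair is $(S,1)$. In the first alternative it has the transition $X\xrightarrow{a|g}Y$. In the second it has $X\xrightarrow{a|h}s$, where $(s,h)$ is the initial pair of $V_i^{X,a}$.

Each $V_i$ is sequential and has at most $m$ final weights per state. The images of $aw$ under $R_X$ are the images of $w$ under $R_{X\cdot a}$. So by induction on $|w|$, the outputs of $V_1,\dots,V_k$ on $w$ from state $X$ are together exactly the images of $w$ under $R_X$. \qed
\end{proof}

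To make the construction effective, we record it in a finite object.

\begin{definition}
A \emph{$k$-certificate} for a nonempty finite set $S$ of configurations is defined by induction on $k\ge1$. It consists of a finite collection $\U\ni S$ of nonempty finite sets of configurations and, for each $X\in\U$, the following data.
\begin{itemize}
\item An equality $\out(X)=O_1\cup\dots\cup O_k$, where each $O_i$ is listed with at most $m$ entries.
\item For each $a\in A$, one of:
\begin{enumerate}[(a)]
\item an equality $X\cdot a=gY$ with $Y\in\U$;
\item an equality $X\cdot a=Y_1\cup\dots\cup Y_r$ with $r\ge0$, and a $k_i$-certificate for each $Y_i$, where $1\le k_i<k$ and $\sum_ik_i\le k$.
\end{enumerate}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cert}
For $S\neq\emptyset$ and $k\ge1$, the following are equivalent: $\omega(S)\le k$; $S$ has a $k$-certificate; $\deg_m(R_S)\le k$.
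\end{lemma}
\begin{proof}
A $k$-certificate gives $\deg_m(R_S)\le k$ by Lemma~\ref{lem:glue} and induction on $k$. This in turn gives $\omega(S)\le k$ by Proposition~\ref{prop:easy}.

For the remaining implication, assume $\omega(S)\le k$ and argue by induction on $k$. Let $\U$ consist of $S$ and of one representative $S\cdot u$ for each translation class of nonempty sets of this form that are not $k$-splittable. It is finite by Lemma~\ref{lem:split}. Each $X\in\U$ satisfies $\kappa(|\out(X)|)\le\omega(X)\le\omega(S)\le k$.

If $X\cdot a$ is empty, use (b) with $r=0$. If it is nonempty and not $k$-splittable, use (a). Otherwise it is a union of $r\ge2$ nonempty sets $Y_i$ whose values $k_i=\omega(Y_i)$ have sum at most $k$. Each $k_i$ is at least $1$, so each is less than $k$. The induction hypothesis then provides the certificates needed in (b). \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:constr}]
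The first claim is Lemma~\ref{lem:cert} with $S=I$. For the second, write group elements as words in the generators and sets as lists, possibly with repetitions. The validity of a candidate certificate is a finite positive Boolean combination of equalities in $G$. No inequality has to be checked. In a recursively presented group, the true equalities can be enumerated. We can therefore search for a $k$-certificate for $I$, and we find one if it exists. The construction of Lemma~\ref{lem:glue} turns it into $k$ automata. \qed
\end{proof}

\begin{remark}
By~\cite[Section~5]{DJRV}, over any monoid, $\deg_\infty$ is also the least number of independent registers of a cost register automaton computing the relation. Theorem~\ref{thm:main} thus characterizes this register complexity over all groups.
\end{remark}

\section{The case of transducers and other monoids}\label{sec:monoid}

When the weights of $W$ lie in a submonoid $M$ of $G$, one wants sequential automata with weights in $M$. This is obtained in~\cite{DJRV} for free monoids and $m=\infty$, by keeping a bounded part of the output in the state. The same idea works more generally.

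Borrowing a term from the theory of semigroup $C^*$-algebras, we call $M$ \emph{finitely aligned in $G$} if for each $g\in G$ there is a finite set $Z$ with $M\cap Mg=MZ$. Every intersection of finitely many sets $Mg_i$ (at least one) then also has the form $MZ$ with $Z$ finite. The following monoids are finitely aligned.
\begin{itemize}
\item The free monoid $B^*$ in the free group. The set $B^*\cap B^*g$ equals $B^*v$ if $g$ has reduced form $u^{-1}v$ with $u,v\in B^*$, and is empty otherwise.
\item Finitely generated submonoids of commutative groups, since their ideals are finitely generated by Dickson's lemma.
\item Monoids $M$ for which the relation $y\in Mx$ is a lattice order on $G$, such as $\mathbb Q_{\ge0}$ or the monoids of positive braids~\cite{Gar}.
\item Finite direct products of finitely aligned monoids. This covers transducers with several output tapes.
\end{itemize}

\begin{theorem}\label{thm:monoid}
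Let $M$ be finitely aligned in $G$, and let $W$ have its weights in $M$. The conditions of Theorem~\ref{thm:main} hold if and only if $\sem W$ is $(k,m)$-sequential with all weights in $M$.
\end{theorem}
\begin{proof}
Call a set of configurations \emph{positive} if it lies in $Q\times M$. We prove by induction on $k$ that if $S$ has a $k$-certificate and $g_0S$ is positive, then $R_{g_0S}$ is $(k,m)$-sequential over $M$. By Lemma~\ref{lem:cert}, the theorem follows with $S=I$ and $g_0=1$.

Let $\U$ be the collection in the certificate. For $X\in\U$, we have
\[
\{g\in G\mid gX\text{ is positive}\}=\bigcap_{(q,x)\in X}Mx^{-1}=MZ_X
\]
for some finite set $Z_X$. Let $\U'$ consist of $g_0S$ and of the sets $zX$ with $X\in\U$ and $z\in Z_X$. Each member $gX$ of $\U'$ is positive. Hence $\out(gX)\subseteq M$, and $(gX)\cdot a$ is positive for every letter $a$.

In case (a) of the certificate, $(gX)\cdot a$ is a positive translate of some $Y\in\U$. It therefore equals $y(zY)$ with $y\in M$ and $zY\in\U'$. In case (b), it is the union of the positive sets $gY_i$, to which the induction hypothesis applies. So Lemma~\ref{lem:glue} applies to $\U'$, and all the weights in its construction lie in $M$. \qed
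\end{proof}

Some hypothesis on the monoid is necessary, even for $k=1$.

\begin{proposition}\label{prop:counter}
There are a finitely generated submonoid $M$ of a free monoid and a function $R=R_1\cup R_2\cup R_3$, computed by an automaton over $M$, such that each $R_i\cup R_j$ is $(1,1)$-sequential over $M$ but $R$ is not $(1,\infty)$-sequential over $M$.
\end{proposition}
\begin{proof}
Use the output letters $d,e_1,e_2,e_3,t_1,t_2,t_3$. For $r\in\{1,2,3\}$, factor $z=e_1e_2e_3$ as $u_rv_r$ with $|u_r|=r$. Let $M$ be generated by the words $du_r$, $v_ru_r$ and $v_rt_i$ with $i\ne r$. Put $R_i=\{(a^nb_i,\,dz^{n+1}t_i)\mid n\in\mathbb N\}$.

For $i\ne r$ we have $dz^{n+1}t_i=(du_r)(v_ru_r)^n(v_rt_i)$. This gives a sequential automaton over $M$ for the union of the two $R_i$ with $i\neq r$. A union of two such automata computes $R$.

Suppose that one sequential automaton over $M$ computes $R$. Let $x\in M$ be its output after reading $a^n$, including the initial weight. Then $dz^{n+1}t_i\in xM$ for $i=1,2,3$, and $x$ is nonempty if $n$ is large. As a common prefix of these three words, $x$ contains no letter $t_i$, so it ends with some $e_r$. The remainder of $dz^{n+1}t_r$ after $x$ has the form $(v_ru_r)^sv_rt_r$ and must belong to $M$. But the only generator that is a prefix of this word is $v_ru_r$ if $s\ge1$, and there is none if $s=0$. By induction on $s$, the word is not in $M$, a contradiction. \qed
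\end{proof}

A Lipschitz property of order $1$ examines two pairs at a time. If it holds for the three relations $R_i\cup R_j$, it holds for $R$ with the largest of the three constants. So no choice of distance on this monoid makes the Lipschitz property equivalent to sequentiality.

\section{Decidability and computation of the degree}\label{sec:dec}

We first describe when the degree is finite. The pattern adapts those of~\cite{CS,JF} for transducers. A \emph{fork} is a move from a tuple $((q,1),(q,1))$ to an unstable tuple $((p,g),(p',g'))$ such that $q$ is reachable from $p$.

\begin{proposition}\label{prop:fork}
Over any group and for any $m$, the degree $\deg_m(\sem W)$ is finite if and only if $W$ has no fork.
\end{proposition}

Now fix a finitely generated group $G$, whose elements are given as words in the generators.

\medskip\noindent
\textbf{The finite delay problem:} given a finite alphabet $B$ and two morphisms $\mu_1,\mu_2\colon B^*\to G$, is $\Delta(\mu_1,\mu_2)$ finite?

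\begin{theorem}\label{thm:dec}
For every finitely generated group $G$, the following problems are Turing equivalent:
\begin{enumerate}[a)]
\item the finite delay problem of $G$;
\item given $W$, deciding whether $\deg_\infty(\sem W)\le k$, for any fixed $k\ge1$;
\item given $W$, deciding whether $\deg_\infty(\sem W)$ is finite;
\item given $W$, computing $\deg_\infty(\sem W)$.
\end{enumerate}
If $G$ has a decidable word problem, the same holds with $\deg_m$ for every $m$.
\end{theorem}

Both results are proved in Appendix~\ref{app:dec}. In particular, over a group where sequentiality is decidable, the whole degree is computable.

\begin{corollary}\label{cor:dec}
For every $m$, the degree $\deg_m$ is computable over
\begin{enumerate}[a)]
\item every finitely generated infinitary group with decidable word problem;
\item every finitely generated group of matrices over a field.
\end{enumerate}
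On the other hand, there is a finitely presented group with decidable word problem over which, for all $k$ and $m$, it is undecidable whether $\deg_m\le k$.
\end{corollary}
\begin{proof}
a) If $\mu_1=\mu_2$, then $\Delta(\mu_1,\mu_2)=\{1\}$. If $\mu_1(b)\ne\mu_2(b)$ for some letter $b$, then $\Delta(\mu_1,\mu_2)$ contains all the elements $\mu_1(b)^{-n}\mu_2(b)^n$, which form an infinite set because $G$ is infinitary.

b) The entries of the generators lie in a finitely generated field, where arithmetic is effective. So the word problem is decidable. The set $\Delta=\Delta(\mu_1,\mu_2)$ is the orbit of the identity matrix under the linear maps $X\mapsto\mu_1(b)^{-1}X\mu_2(b)$. Compute a basis of its linear span $V$ by saturation, and the restrictions of these maps to $V$. They generate a subgroup $H$ of $\mathrm{GL}(V)$.

If $H$ is finite, so is $\Delta$. If $\Delta$ is finite, then $H$ permutes it, faithfully since $\Delta$ spans $V$, so $H$ is finite. Finiteness of a finitely generated matrix group over such a field is decidable~\cite{DFO}.

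For the last claim, McCool~\cite{McC} gives a finitely presented group with decidable word problem in which it is undecidable whether an element $g$ has finite order. That question is the finite delay problem for $B=\{b\}$, $\mu_1(b)=1$ and $\mu_2(b)=g$. \qed
\end{proof}

\section{Conclusion}

The Lipschitz characterization of the degree of sequentiality holds over all groups and for every bound on the number of final outputs. The infinitary hypothesis is exactly what allows twinning to be tested by the invariance of a delay under one loop. Over a finitely generated group, the degree is computable precisely when finiteness of delays is decidable.

Our arguments give no bound on the size of the automata or on the running time of the procedures. In particular, they do not improve the \textsc{Pspace} bounds of~\cite{DJRV} for $(\mathbb Z,+)$ and for transducers. The complexity over a fixed linear group is left open. So is an exact description of the monoids for which Theorem~\ref{thm:monoid} holds.

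\appendix
\section*{Appendix}

\section{Proofs of Section~\ref{sec:prop}: Lipschitz and orbit twinning properties}\label{app:pattern}

\subsection{Orbits of a submonoid}

Part b) of the following lemma is a version for monoids of B.\,H.~Neumann's lemma on coverings by cosets~\cite{Neu}.

\begin{lemma}\label{lem:escape}
Let a group $H$ act on the right on a set $Y$, and let $\Lambda$ be a submonoid of $H$.
\begin{enumerate}[a)]
\item If $y\Lambda$ is finite, it is the orbit of $y$ under the subgroup generated by $\Lambda$.
\item If $y_1\Lambda,\dots,y_n\Lambda$ are infinite and $E\subseteq Y$ is finite, there is $h\in\Lambda$ such that $y_ih\notin E$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Each $h\in\Lambda$ maps the finite set $y\Lambda$ injectively into itself, so it permutes that set. Hence $h^{-1}$ preserves it as well.

b) We use induction on $n$, the case $n=0$ being trivial. By a), the set $y\Lambda$ is infinite for every $y\in y_n\Lambda$. So for each $y\in E\cap y_n\Lambda$ we can choose $h_y\in\Lambda$ with $yh_y\notin E$. Let $E'$ be the union of $E$ and of the sets $Eh_y^{-1}$. By induction, there is $h\in\Lambda$ with $y_ih\notin E'$ for all $i<n$. If $y_nh\notin E$, then $h$ works. Otherwise $hh_y$ works, where $y=y_nh$. \qed
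\end{proof}

We apply this to $H=G^J$ acting on $J\times J\times G$ by
\[
(i,j,d)\,h=(i,j,\,h_i^{-1}dh_j).
\]
Two indices $i,j$ are twinned in $\cc$ exactly when $(i,j,g_i^{-1}g_j)$ has a finite orbit under $\Lambda(\cc)$.

\subsection{Witnesses give lower bounds}

\begin{proof}[of Proposition~\ref{prop:pattern}a)]
We use induction on $|J|$. Let $S$ be the set of entries of $\cc$. A leaf gives a block of $R_S$ of size $|J|$, and a single block is scattered for every modulus.

Consider a node, with a move on $u$ to $\cc'=(q_j,g_j)_{j\in J}$. Let $K_1,\dots,K_r$ be the classes of $\cc'$, and $t_1,\dots,t_r$ the costs of their witnesses. Choose $i_s\in K_s$ and put $S_s=\{(q_j,g_{i_s}^{-1}g_j)\mid j\in K_s\}$. By induction and translation invariance, $\omega(S_s)\ge t_s$. It remains to check the hypothesis of Lemma~\ref{lem:add} for $S,S_1,\dots,S_r$.

Let $\Lambda=\Lambda(\cc')$. Let $z_0$ be the list of the points $(i,j,g_i^{-1}g_j)$ with $i,j$ in the same class. The orbit $Z=z_0\Lambda$ is finite, and each element of $\Lambda$ permutes it. So each $h\in\Lambda$ has a positive power that fixes $Z$ pointwise. Consequently, for each $z\in Z$ there is $h_z\in\Lambda$ with $zh_z=z_0$.

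Let $\Lambda_0=\{h\in\Lambda\mid z_0h=z_0\}$. For every $h\in\Lambda$ we have $hh_{z_0h}\in\Lambda_0$, so $\Lambda\subseteq\bigcup_{z\in Z}\Lambda_0h_z^{-1}$. Thus a point with an infinite orbit under $\Lambda$ also has an infinite orbit under $\Lambda_0$. This applies to the points $(i_s,i_t,g_{i_s}^{-1}g_{i_t})$ with $s\ne t$.

Let $E\subseteq G$ be finite. Lemma~\ref{lem:escape}b) gives $h\in\Lambda_0$, the weight of a common loop on some word $v$, such that
\[
(g_{i_s}h_{i_s})^{-1}(g_{i_t}h_{i_t})\notin E\qquad\text{for all }s\ne t .
\]
Since $h$ preserves the delays inside each class, $g_jh_j=(g_{i_s}h_{i_s})(g_{i_s}^{-1}g_j)$ for $j\in K_s$. Hence $(g_{i_s}h_{i_s})S_s\subseteq S\cdot uv$ for all $s$, as required. \qed
\end{proof}

\subsection{The orbit twinning property implies the Lipschitz property}

Let $W^J$ be the product of $|J|$ copies of $W$ reading the same input, with states in $Q^J$ and weights in $G^J$. For a tuple $\cc$, let $\Cl(\cc)$ be the set of tuples $\cc_n$ that end a sequence of one-letter moves $\cc=\cc_0\to\cc_1\to\dots\to\cc_n$, where $n\ge0$ and $\cc_0,\dots,\cc_{n-1}$ are stable.

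\begin{lemma}\label{lem:closure}
The set $\Cl(\cc)$ is finite up to translation.
\end{lemma}
\begin{proof}
Let $\mathbf q$ be the vector of states of $\cc$. We use induction on the number of vectors reachable from $\mathbf q$ in $W^J$. If $\cc$ is unstable, then $\Cl(\cc)=\{\cc\}$.

Suppose $\cc$ is stable. Up to translation, a tuple is determined by its states and its delays. So $\cc$ moves to only finitely many tuples with state vector $\mathbf q$, up to translation. For each $\mathbf p$ in the strongly connected component of $\mathbf q$, fix a path from $\mathbf p$ to $\mathbf q$. Following this path maps tuples at $\mathbf p$ to tuples at $\mathbf q$, injectively on translation classes. Hence, up to translation, $\cc$ moves to only finitely many tuples inside this component.

Up to translation, these tuples have finitely many one-letter successors $\cc'$ outside the component. Each remaining element of $\Cl(\cc)$ lies in some $\Cl(\cc')$. Fewer vectors are reachable from $\cc'$ than from $\cc$, so the induction hypothesis applies. \qed
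\end{proof}

\begin{lemma}\label{lem:extract}
For every tuple $\cc=(c_j)_{j\in J}$ there is a finite symmetric set $\Gamma(\cc)$ with the following property. Suppose that pairwise distinct pairs $(w_j,x_j)\in R_{c_j}$, $j\in J$, are partitioned into blocks forming a $\Gamma(\cc)$-scattered family of cost $t$. Then $\cc$ has a witness of cost at least $t$.
\end{lemma}
\begin{proof}
The property passes to larger sets $\Gamma(\cc)$, and a set that works for $\cc$ works for its translates. We use induction on $|J|$.

Let $\mathcal C$ be a finite set of representatives of $\Cl(\cc)$. Let $\Gamma_1$ consist of $\Gamma_W$ and of all delays between entries of a tuple of $\mathcal C$. Let $\Gamma(\cc)$ be the union of $\Gamma_1^3$ and of the sets $\Gamma(\cc'|_K)$, where $\cc'\in\mathcal C$ is unstable and $K$ is a class of $\cc'$. These sets exist by induction, since $|K|<|J|$.

If the family has only one block, that block is a leaf of cost $t$. So assume it has at least two, and let $u$ be the longest common prefix of all the $w_j$. There are indices $i,j$ in different blocks such that $u$ is the longest common prefix of $w_i$ and $w_j$. Indeed, either the word of some block equals $u$, or the words of two blocks continue $u$ with different letters.

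Fix runs producing the given pairs, and let $\cc=\cc_0,\dots,\cc_{|u|}$ be the tuples they visit while reading $u$. Suppose these are all stable. Then $\cc_{|u|}\in\Cl(\cc)$, so the delay between its entries $i$ and $j$ lies in $\Gamma_1$. After $u$, runs $i$ and $j$ use $\dist(w_i,w_j)$ transitions in total, and two final weights. Therefore
\[
x_i^{-1}x_j\in\Gamma_1^{\dist(w_i,w_j)+3}\subseteq\Gamma(\cc)^{\dist(w_i,w_j)+1}.
\]
This contradicts the assumption that the family is scattered.

So there is a first unstable tuple $\cc_n$ with $n\le|u|$, and it is a translate of a member of $\mathcal C$. Delete the first $n$ letters of every $w_j$, and view the blocks as sets of indices. For each class $K$ of $\cc_n$, the nonempty intersections $B\cap K$ of the blocks with $K$ form a $\Gamma(\cc)$-scattered family of pairs produced from $\cc_n|_K$. By induction, $\cc_n|_K$ has a witness of cost at least $\sum_B\kappa(|B\cap K|)$. These witnesses form a node for $\cc$, whose cost is at least
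\[
\sum_B\sum_K\kappa(|B\cap K|)\ \ge\ \sum_B\kappa(|B|)=t,
\]
by subadditivity of $\kappa$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:pattern}b)]
Let $\Gamma$ be the union of the sets $\Gamma(\cc)$ over the finitely many tuples of at most $N$ elements of $I$. Suppose that $\sem W$ has a $\Gamma$-scattered family of cost greater than $k$.

We may assume that it has at most $N$ pairs. For $m=\infty$, keep one pair in each of $k+1$ blocks. For finite $m$, any $km+1$ of its pairs already have cost at least $k+1$.

Choose for each pair an element of $I$ from which it is produced. By Lemma~\ref{lem:extract}, the resulting tuple has a witness of cost greater than $k$, contrary to the hypothesis. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:dec}: Decidability}\label{app:dec}

\subsection{Finiteness of the degree}

\begin{proof}[of Proposition~\ref{prop:fork}]
Suppose $W$ has a fork. The common loops at $(p,p')$ produce infinitely many delays, so Lemma~\ref{lem:add} gives $\omega(q)\ge\omega(p)+\omega(p')$. Since $q$ is reachable from $p$, we have $\omega(p)\ge\omega(q)$, and also $\omega(p')\ge1$. Hence $\omega(q)=\infty$. As $W$ is trim, $\omega(I)\ge\omega(q)$, so the degree is infinite by Proposition~\ref{prop:easy}.

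Suppose $W$ has no fork. It suffices to show that $R_{(q,1)}$ has finite degree for each state $q$. We use induction on the number of states reachable from $q$. Let $C$ be the strongly connected component of $q$, and let $\mathcal X$ be the collection of the sets $\{(q,1)\}\cdot u$ that meet $C\times G$.

Take $(p,g)$ and $(p',g')$ in such a set, with $p\in C$, and take two runs on $u$ from $(q,1)$ to these configurations. The first run stays in $C$. Since there is no fork, all the tuples visited by this pair of runs are stable. By Lemma~\ref{lem:closure}, the delay $g^{-1}g'$ lies in a finite set that does not depend on $u$. Hence $\mathcal X$ is finite up to translation.

Let $\U\subseteq\mathcal X$ be a finite set of representatives containing $\{(q,1)\}$. For $X\in\U$ and $a\in A$, either $X\cdot a\in\mathcal X$, or all states of $X\cdot a$ lie outside $C$. In the second case, each of them reaches fewer states than $q$ does. Then $R_{X\cdot a}$ is a finite union of relations of finite degree, by induction. Lemma~\ref{lem:glue} now applies for all large enough $k$. \qed
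\end{proof}

\subsection{Computing the degree}

\begin{proof}[of Theorem~\ref{thm:dec}]
For every $m$, problems b) and c) reduce to d), and a) reduces to each of b) and c) by Lemma~\ref{lem:gadget}. It remains to compute the degree with an oracle for a). We assume that $m=\infty$ or that the word problem is decidable.

\smallskip\noindent\emph{Twinning is decidable.}
Let $\cc=(q_j,g_j)_{j\in J}$ have state vector $\mathbf q$. For each $\mathbf p$ in the strongly connected component of $\mathbf q$ in $W^J$, choose a path from $\mathbf q$ to $\mathbf p$, of weight $\sigma_{\mathbf p}$, and a path back, of weight $\tau_{\mathbf p}$. Take both paths empty when $\mathbf p=\mathbf q$. Let $B\subseteq\Lambda(\cc)$ be the finite list of the elements $\sigma_{\mathbf p}\tau_{\mathbf p}$, and of the elements $\sigma_{\mathbf p}x\tau_{\mathbf p'}$ for the transitions of weight $x$ from $\mathbf p$ to $\mathbf p'$ inside the component.

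A loop $\mathbf q=\mathbf p_0,\dots,\mathbf p_n=\mathbf q$ with transition weights $x_1,\dots,x_n$ has weight
\[
\prod_{s=1}^n(\sigma_{\mathbf p_{s-1}}x_s\tau_{\mathbf p_s})(\sigma_{\mathbf p_s}\tau_{\mathbf p_s})^{-1}.
\]
So $B$ and $\Lambda(\cc)$ generate the same group. By Lemma~\ref{lem:escape}a), indices $i,j$ are twinned if and only if their delay has a finite orbit under the monoid generated by $B$.

View $B$ as an alphabet, and put $\mu_1(h)=g_ih_ig_i^{-1}$ and $\mu_2(h)=g_jh_jg_j^{-1}$ for $h\in B$. The orbit in question is $g_i^{-1}\Delta(\mu_1,\mu_2)\,g_j$, so the oracle decides whether it is finite.

\smallskip\noindent\emph{Lower bounds can be enumerated.}
We can now enumerate the forks of $W$. If the word problem is decidable, we can also enumerate the witnesses. By Theorem~\ref{thm:main}, for $k\geq2$ the degree is at least $k$ exactly when some tuple of elements of $I$ has a witness of cost at least $k$.

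If $m=\infty$, no test of inequality is needed. By Proposition~\ref{prop:pattern}b), applied with $k-1$, the witness can be chosen for a tuple with at most $k$ entries. Each leaf costs $1$, so each leaf then has a single entry. It is enough to enumerate witnesses of this kind.

\smallskip\noindent\emph{Upper bounds can be enumerated.}
If the word problem is decidable, Proposition~\ref{prop:constr} enumerates the $k$ with $\deg_m(\sem W)\le k$. Otherwise $m=\infty$, and we pass to a quotient.

Let $P$ be the union of all finite normal subgroups of $G$. It is a normal subgroup. Dietzmann's lemma~\cite[14.5.7]{Rob} states that a finite, conjugation-invariant set of elements of finite order generates a finite normal subgroup. So $g\in P$ if and only if $g$ has finite order and finitely many conjugates.

The oracle decides both conditions. For the first, take one letter $b$ with $\mu_1(b)=1$ and $\mu_2(b)=g$. For the second, take as letters the generators $s$ of $G$ and their inverses, with $\mu_1(s)=s$ and $\mu_2(s)=gsg^{-1}$. Then $\Delta(\mu_1,\mu_2)=\{x^{-1}gxg^{-1}\mid x\in G\}$. Thus the oracle decides the word problem of $G/P$, and we can enumerate the certificates for the image of $W$ over $G/P$.

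We claim that this image has a $k$-certificate if and only if $\deg_\infty(\sem W)\le k$. If $\sem W$ is $(k,\infty)$-sequential, so is its image, and Lemma~\ref{lem:cert} gives a certificate.

Conversely, a certificate over $G/P$ relies on finitely many equalities. They all hold in $G/P_0$ for some finite normal subgroup $P_0$. So the image of $W$ over $G/P_0$ has a $k$-certificate, and it satisfies $\BV{k,\infty}$ with some modulus $\Phi$. The preimages in $G$ of the sets $\Phi_n$ are finite and symmetric. By Lemma~\ref{lem:extreme}a), they witness $\BV{k,\infty}$ for $\sem W$. Theorem~\ref{thm:main} then gives $\deg_\infty(\sem W)\le k$.

\smallskip\noindent\emph{The algorithm.}
Run the three enumerations in parallel. Answer $\infty$ when a fork is found. Answer $k$ when the upper bound $k$ has been confirmed and either $k=1$ or a witness of cost at least $k$ has been found. By Theorem~\ref{thm:main} and Proposition~\ref{prop:fork}, one of these events occurs, and the answer is correct. \qed
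\end{proof}

\end{document}
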